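# Turán numbers of extensions of all sparse hypergraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Norin and Yepremyan, and independently Brandt, Irwin and Jiang, determined the Turán number of the extension of a large enlarged tree. We show that sparsity alone gives the same conclusion. Let $r\ge3$, $c=10^{-8r}$ and $k\ge 1/c$, and let $F$ be an $r$-graph on $k+1$ vertices. Suppose that $F$ is the enlargement of any graph with at most $ck^2$ edges, or has at most $ck^{r/(r-1)}$ edges, or has maximum degree at most $ck$. Then, for large $n$, the balanced complete $k$-partite $r$-graph is the unique largest $n$-vertex $r$-graph not containing the extension of $F$. All three bounds are optimal up to a factor depending on $r$. The second proves a conjecture of Yan and Peng in a strong form.

## 1. Introduction

Throughout, $r\ge3$. A pair of vertices of an $r$-graph $F$ is *covered* if it lies in an edge. The *extension* $\operatorname{Ext}(F)$ is obtained by adding, for each uncovered pair, an edge consisting of that pair and $r-2$ new vertices. For $2\le j\le r$, the *enlargement* of a $j$-graph $J$ is the $r$-graph obtained by adding one fixed set of $r-j$ new vertices to $J$ and to each of its edges. For $j=r$ it is $J$ itself.

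An $r$-graph is *$k$-partite* if its vertices can be split into $k$ parts, each meeting every edge at most once. Let $T_r(n,k)$ be the balanced complete $k$-partite $r$-graph on $n$ vertices. For a probability distribution $x$ on $V(G)$, put

$$P(G,x)=r!\sum_{e\in G}\prod_{v\in e}x_v,\qquad p(u)=\prod_{i=1}^{r-1}\Big(1-\frac iu\Big).$$

Thus $P(G,x)$ is the probability that $r$ independent samples from $x$ form an edge. The *Lagrangian density* $\pi_\lambda(F)$ is the supremum of $P(G,x)$ over all $F$-free $G$ and all $x$.

Suppose $F$ has $k+1$ vertices. Then $\pi_\lambda(F)\ge p(k)$, and $T_r(n,k)$ is $\operatorname{Ext}(F)$-free. Following Yan and Peng [16], call $F$ *$\lambda$-perfect* if $\pi_\lambda(F)=p(k)$. We call $F$ *Turán-perfect* if, in addition, $T_r(n,k)$ is the unique largest $\operatorname{Ext}(F)$-free $r$-graph on $n$ vertices for all sufficiently large $n$.

### Previous results

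- Edgeless $r$-graphs are Turán-perfect, by Mubayi [8] and Pikhurko [11]. This was extended to hypergraphs padded with sufficiently many isolated vertices, by Keevash [6] for the density and in [2, 10] exactly.
- Sidorenko [13] proved that the enlargement of a sufficiently large tree satisfying the Erdős–Sós conjecture is $\lambda$-perfect. Norin and Yepremyan [10, Theorem 1.2] and Brandt, Irwin and Jiang [2] proved that it is Turán-perfect. The Erdős–Sós conjecture was proved in 2026 by GPT-6 Astra (see [12]), so these results now apply to all large trees.
- Further results concern particular families. They include $3$-uniform matchings [4, 5], linear stars for $r=3,4$ [5], short $3$-uniform linear paths [15], and disjoint unions of a $3$-graph with an enlarged star [16]. Wu [14] determined the Lagrangian densities of a particular class with $\Theta(k^2)$ edges.

Yan and Peng [16, Section 1.2] conjectured that, for large $m$, every $r$-graph with $m$ edges and at least $(r-1)m+1$ vertices is $\lambda$-perfect.

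### New results

**Theorem 1.** *Let $r\ge3$, $2\le j\le r$, $c=10^{-8r}$ and $k\ge1/c$. Let $F$ be an $r$-graph on $k+1$ vertices which is the enlargement of a $j$-graph $J$. Suppose that*

$$\text{every set of at most }k^{1/(j-1)}\text{ vertices of }J\text{ meets at most }ck^{j/(j-1)}\text{ edges of }J.\tag{$*$}$$

*Then $F$ is Turán-perfect.*

A *tight tree* is built from one edge by repeatedly adding an edge that consists of a new vertex and $r-1$ vertices of an earlier edge.

**Corollary 2.** *With $c$ and $k$ as above, an $r$-graph $F$ on $k+1$ vertices is Turán-perfect in each of the following cases:*

- *(a) $F$ is the enlargement of a graph with at most $ck^2$ edges;*
- *(b) $F$ has at most $ck^{r/(r-1)}$ edges;*
- *(c) $F$ has maximum degree at most $ck$;*
- *(d) $F$ is a tight tree.*

Part (a) replaces the trees of [2, 10, 13] by arbitrary graphs with a small constant edge density. Its proof does not use the Erdős–Sós theorem. (For enlarged trees themselves, Sidorenko's lower bound on $k$ is smaller than ours.)

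Part (b) proves the conjecture of Yan and Peng, since $m\le k\le ck^{r/(r-1)}$ under their hypothesis when $m$ is large. It shows that $O_r(m^{1-1/r})$ vertices already suffice.

Section 5 shows that the orders of magnitude in (a)–(c) are optimal, and that the exponential dependence on $r$ in Theorem 1 is necessary. A separate conjecture recorded in [16] says that all large linear $r$-graphs are $\lambda$-perfect. Parts (b) and (c) give cases of it, but we do not settle it.

### Plan of the proof

The *deficiency* of an $N$-vertex $r$-graph $G$ is $\operatorname{def}(G)=1-e(G)/\binom Nr$. Put

$$A=r^3\,100^r.$$

Call an $r$-graph $F$ on $k+1$ vertices *robust* if, whenever $k<N\le2k$, every $N$-vertex $r$-graph of deficiency at most $A(N-k)/k^2$ contains $F$.

**Theorem 3.** *If $k\ge A$, every robust $r$-graph on $k+1$ vertices is Turán-perfect.*

**Theorem 4.** *Under the hypotheses of Theorem 1, $F$ is robust.*

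Theorem 3 is proved in Sections 2 and 3, and Theorem 4 in Section 4. Together they give Theorem 1. Corollary 2(a) is the case $j=2$, and (b) and (c) follow from the case $j=r$.

For $k\ge c^{-(r-1)}$, part (d) follows from (b). For the stated range we use Kalai's conjecture, now a theorem [9]: an $N$-vertex $r$-graph avoiding a given tight tree with $m$ edges has at most $\frac{m-1}{r}\binom N{r-1}$ edges. Here $m=k-r+2$, so an $F$-free $r$-graph on $N$ vertices, $k<N\le 2k$, has deficiency at least

$$\frac{N-k}{N-r+1}>\frac{N-k}{2k}.$$

Hence $F$ is robust when $k\ge2A$, and Theorem 3 applies. This is our only use of [9].

## 2. The weighted problem

In Sections 2 and 3, $k\ge A$ and $F$ is a robust $r$-graph on $k+1$ vertices. Put $b=\binom r2$. Then $b/k<10^{-6}$ and $4b\cdot100^r\le A$. For real $u\ge r$, the product formula for $p$ gives

$$1-p(u)\le\frac bu,\qquad \frac{b\,p(u)}{u^2}\le p'(u)\le\frac b{u^2}.\tag{1}$$

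Let $D(x)$ be the probability that $r$ independent samples from $x$ are distinct. By Maclaurin's inequality, $D(x)\le p(m)$ for a distribution on $m$ points. If $m\ge r$, equality holds only for the uniform distribution.

**Lemma 5.** *If $|K|=m$ and $x(K)=1-\mu>0$, then*

$$1-D(x)\ge(1-\mu)^2(1-p(m)).$$

*Proof.* Draw $r$ independent samples from $x$ conditioned on $K$. Keep each independently with probability $1-\mu$, and otherwise replace it by a sample from $x$ conditioned on the complement of $K$. The results are independent samples from $x$.

With probability at least $1-p(m)$, two of the original samples coincide. Given this, the first such pair is kept with probability $(1-\mu)^2$. ∎

**Proposition 6.** *If $G$ is $F$-free and $P(G,x)>p(k-\frac12)$, then there is a set $K$ of $k$ vertices with*

$$P(G,x)\le p(k)-\frac{1-x(K)}k.$$

*In particular, $F$ is $\lambda$-perfect.*

*Proof.* Write $P=P(G,x)$ and $\eta=D(x)-P$. Thus $\eta$ is the probability that $r$ samples are distinct and form a non-edge. By (1),

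$$\eta\le1-P\le1.01\,b/k.\tag{2}$$

**Step 1: sampling from bins.** Put

$$\tau=\frac1{100k},\qquad K=\{v:x_v\ge\tau\},\qquad m=|K|,\qquad \mu=1-x(K).$$

Greedily group the vertices outside $K$ into $\ell$ disjoint sets with weights in $[\tau,2\tau)$, leaving a remainder of weight less than $\tau$. Then $\mu<(2\ell+1)\tau$. Call these $\ell$ sets, together with the singletons of $K$, the *bins*. There are $N=m+\ell$ bins, each of weight at least $\tau$.

Suppose $k\le M\le N$. Take $M$ bins and choose one vertex from each, independently and with probability proportional to its weight. A given $r$-set $e$ is chosen with probability at most $\tau^{-r}\prod_{v\in e}x_v$. So the expected number of non-edges among the chosen vertices is at most $\tau^{-r}\eta/r!$. Since $r!\binom Mr\ge k^rp(k)\ge k^r/2$, some outcome is an $M$-set $S$ with

$$\operatorname{def}(G[S])\le2\cdot100^r\eta.\tag{3}$$

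If $N\ge2k$, then (2) and (3) give a $2k$-set of deficiency at most $A/k$, contradicting robustness. Hence $N<2k$, and so $\mu<1/25$.

**Step 2: there are exactly $k$ bins, all singletons of $K$.** Lemma 5 and (2) give $1-p(m)\le1.1\,b/k$. In particular $p(m)>0.99$ and $m\ge r$. By (1), $p'(u)\ge0.99\,b/(4k^2)$ on $[m,2k]$. Using Lemma 5 again,

$$D(x)\le p(m)+2\mu(1-p(m))\le p(m)+0.022\,(2\ell+1)\frac b{k^2}\le p\Big(m+\frac{2\ell+1}8\Big).$$

The last argument equals $N-\frac34\ell+\frac18$, which is indeed at most $2k$. Since $D(x)\ge P>p(k-\frac12)$, we obtain

$$N-\tfrac34\ell>k-\tfrac58,\qquad \eta\le\frac{b\,(N-k+\frac58)}{(k-\frac12)^2}.\tag{4}$$

In particular $N\ge k$. If $N>k$, then $\eta\le2b(N-k)/k^2$, and (3) with $M=N$ contradicts robustness. So $N=k$, and (4) forces $\ell=0$ and $|K|=k$. Now $\eta\le b/k^2$, and (3) gives

$$\operatorname{def}(G[K])\le\frac A{2k^2}.$$

**Step 3: weight outside $K$ is costly.** For $w\notin K$, let $\beta_w$ be the proportion of $(r-1)$-subsets of $K$ that do not form an edge with $w$. By robustness,

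$$\frac A{k^2}<\operatorname{def}(G[K\cup\{w\}])\le\frac A{2k^2}+\frac{r\beta_w}{k+1}.$$

Thus $\beta_w>A/(2rk)$. There are at least $k^{r-1}/2$ ordered $(r-1)$-tuples of distinct vertices of $K$. So the probability that $r$ samples are distinct, form a non-edge, and include exactly one vertex outside $K$ is at least

$$r\mu\cdot\frac A{2rk}\cdot\frac{(k\tau)^{r-1}}2=\frac{25r^3\mu}k.$$

The disjoint event that all samples lie in $K$ and two coincide has probability at least

$$(1-\mu)^r(1-p(k))\ge1-p(k)-\frac{rb\mu}k.$$

Adding these bounds gives $1-P\ge1-p(k)+\mu/k$. ∎

## 3. The exact result

We use the following case of a theorem of Norin and Yepremyan.

**Theorem 7** ([10, Corollary 2.8]). *Let $F$ be an $r$-graph on $k+1$ vertices, where $k\ge r$. Suppose the following hold.*

**(W)** *For every $\varepsilon>0$ there is $\delta>0$ such that, whenever $G$ is $F$-free and $P(G,x)\ge p(k)-\delta$, there is a $k$-vertex clique $K$ in $G$ with $x(K)\ge1-\varepsilon$.*

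**(L)** *There is $\varepsilon>0$ such that the following holds for large $n$. If an $\operatorname{Ext}(F)$-free $r$-graph on $n$ vertices differs from a complete $k$-partite $r$-graph in at most $\varepsilon n^r$ edges, and has minimum degree at least $(1-\varepsilon)\,r\,e(T_r(n,k))/n$, then it is $k$-partite.*

*Then, for large $n$, $T_r(n,k)$ is the unique largest $\operatorname{Ext}(F)$-free $r$-graph on $n$ vertices.*

To match the terminology of [10], take $\mathfrak H$ to be the family of complete $k$-partite $r$-graphs. Condition (L) gives vertex local stability, their (C1), with $\alpha=1$. Condition (W) gives weak weight stability, their (C2). Indeed, a complete $k$-partite $r$-graph on $V(G)$ with the vertices of $K$ in different parts differs from $G$ only on $r$-sets not contained in $K$, and these have total weight $\sum_e\prod_{v\in e}x_v\le\varepsilon$.

It remains to verify (W) and (L) for our robust $F$.

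### Verification of (W)

By compactness and the equality case of Maclaurin's inequality, there is $\gamma>0$ such that every weighted non-complete $r$-graph on $k$ vertices has $P\le p(k)-\gamma$.

For small $\delta$, Proposition 6 gives a $k$-set $K$ with $1-x(K)\le k\delta$. If $K$ is not a clique, then

$$p(k)-\delta\le P(G,x)\le p(k)-\gamma+rk\delta.$$

This is impossible for small $\delta$, so (W) holds.

### Verification of (L)

The argument follows the general scheme of [10, Section 3], with robustness in place of their criticality condition. Since

$$\binom{k-1}{r-2}\Big/\binom{k+1}r=\frac{r(r-1)}{k(k+1)}\le\frac A{k^2},$$

we have:

**(R)** Every $r$-graph on $k+1$ vertices with at most $\binom{k-1}{r-2}$ non-edges contains $F$.

Applying (R) to the complete $r$-graph with all edges through one pair deleted shows that $F$ has an uncovered pair.

Suppose (L) fails. Take a sequence of counterexamples $G$ with $n\to\infty$ and $\varepsilon\to0$. Let $V_1,\dots,V_k$ be the parts of the approximating complete $k$-partite $r$-graph. The degree condition gives $e(G)\ge(1-o(1))e(T_r(n,k))$. Hence $|V_i|=(1/k+o(1))n$, by compactness and the equality case of Maclaurin's inequality. Also, every vertex has degree at least

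$$\Big(\binom{k-1}{r-1}-o(1)\Big)(n/k)^{r-1}.\tag{5}$$

Let $q$ be the number of vertices of $\operatorname{Ext}(F)$. Call a pair *thick* if it lies in more than $qn^{r-3}$ edges of $G$. Given a thick pair and at most $q$ other vertices, some edge contains the pair and avoids those vertices. Choosing extension edges greedily, we obtain:

**(E)** $G$ has no copy of $F$ whose uncovered pairs are all thick. The same holds if we allow one exceptional uncovered pair, provided it lies in an edge that meets the copy only in that pair.

Only $O(n^{r-1})$ edges contain a pair that is not thick. For any vertex $u$, only $O(n^{r-2})$ edges contain such a pair through $u$.

Call a set *good* if it is a $k$-vertex clique all of whose pairs are thick. Choose $y_i\in V_i$ independently and uniformly, and put $Y=\{y_1,\dots,y_k\}$. Then $Y$ is good with probability $1-o(1)$. Let

$$W_i=\big\{u\in V(G):\ \Pr\big[(Y\setminus\{y_i\})\cup\{u\}\text{ is good}\big]\ge2/3\big\}.$$

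By Markov's inequality, $|V_i\setminus W_i|=o(n)$.

**Claim.** *For large $n$, no edge contains two vertices of the same $W_i$.*

Suppose an edge $e$ contains distinct $u,u'\in W_i$. With probability at least $1/3-o(1)$, the set $Y$ avoids $e$ and both $u$ and $u'$ extend $Y\setminus\{y_i\}$ to a good set. Map an uncovered pair of $F$ to $\{u,u'\}$, and the other vertices of $F$ bijectively to $Y\setminus\{y_i\}$. This contradicts (E) and proves the claim.

Since $G$ is not $k$-partite, some vertex $u$ lies in no $W_i$. By the claim, only $o(n^{r-1})$ edges contain $u$ and two other vertices from a common $V_i$.

For an $(r-1)$-set $I\subseteq[k]$, let $E_I$ be the event that $\{u\}\cup\{y_i:i\in I\}$ is an edge and all pairs $uy_i$ with $i\in I$ are thick. By (5) and the preceding estimates,

$$\sum_I\Pr[E_I]\ge\binom{k-1}{r-1}-o(1).\tag{6}$$

Let $N_i=\{y\in V_i:uy\text{ is thick}\}$. Passing to a subsequence, assume that each $|N_i|/n$ converges.

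Suppose first that $|N_i|=o(n)$ for some $i$. Then $\Pr[E_I]=o(1)$ whenever $i\in I$. By (6), each of the other $\binom{k-1}{r-1}$ events has probability $1-o(1)$. Thus $u\in W_i$ for large $n$, a contradiction.

Otherwise, condition on the event that $y_i\in N_i$ for all $i$. Its probability is bounded away from zero, so $Y$ is still good with probability $1-o(1)$. The conditioning does not decrease any $\Pr[E_I]$, because $E_I$ implies $y_i\in N_i$ for $i\in I$ and is independent of the other $y_i$. So (6) still holds.

The number of events $E_I$ that occur is a bounded integer. Hence, for large $n$, there is an outcome in which $Y$ is good, all pairs $uy_i$ are thick, and at least $\binom{k-1}{r-1}$ of the events occur. Then $Y\cup\{u\}$ spans at most

$$\binom k{r-1}-\binom{k-1}{r-1}=\binom{k-1}{r-2}$$

non-edges, and all its pairs are thick. By (R) it contains $F$, contradicting (E).

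This proves (L) and completes the proof of Theorem 3. ∎

## 4. Sparse hypergraphs are robust

We embed a few vertices first and finish with the local lemma for random injections. The vertices embedded first are chosen adaptively, according to the difficulties created by earlier choices.

**Lemma 8** (Erdős–Spencer [3], Lu–Székely [7]). *Let $\sigma:X\to Y$ be a uniformly random injection between finite sets with $|X|\le|Y|$. Let $\psi_1,\dots,\psi_m$ be nonempty partial injections, and let $E_i$ be the event that $\sigma$ extends $\psi_i$. Suppose that, for each $i$, the sum of $\Pr[E_l]$ over all $l$ such that $\psi_l$ shares a domain point or an image point with $\psi_i$ is at most $1/4$. Then with positive probability no $E_i$ occurs.*

Lu and Székely show that these overlaps define a negative dependency graph. The lemma is then the lopsided local lemma with parameters $2\Pr[E_i]$.

### Setup for the proof of Theorem 4

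Put

$$B=8^rA,\qquad h=\frac k4,\qquad\theta=\frac1{8r},\qquad z=\Big\lfloor\Big(\frac k{4B}\Big)^{1/(j-1)}\Big\rfloor.$$

Since $256r^8\le156^r$ for $r\ge3$, we have

$$\frac1k\le c\le\frac1{256r^2B^2}.\tag{7}$$

Consequently $z\ge1$ and

$$\frac{k^{1/(j-1)}}{8B}\le z\le\min\{k^{1/(j-1)},\,k/4\}.$$

The $j$-graph $J$ has $t=k+1-(r-j)\ge3k/4$ vertices. They can be covered by at most $4k^{1-1/(j-1)}$ sets of size at most $k^{1/(j-1)}$. So $(*)$ gives $e(J)\le4ck^2$.

Let $G$ have $k+s$ vertices, where $1\le s\le k$, and deficiency at most $As/k^2$. Given an $(r-j)$-set $R\subseteq V(G)$, put $S=V(G)\setminus R$, and call a $j$-set $f\subseteq S$ *forbidden* if $R\cup f\notin G$. By averaging, we can fix $R$ so that the proportion of forbidden $j$-sets is at most $As/k^2$. Note that $|S|=t+s-1\le2k$. It suffices to find an injection $V(J)\to S$ that maps no edge to a forbidden set.

For $T\subseteq S$ with $|T|\le j$, define

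$$a(T)=\frac{(j-|T|)!}{h^{\,j-|T|}}\cdot\#\{\text{forbidden sets containing }T\}.$$

Then

$$a(\emptyset)\le\frac{Bs}{k^2}\le\frac Bk,\qquad\sum_{y\in S\setminus T}a(T\cup\{y\})=h\,a(T)\quad\text{if }|T|<j.\tag{8}$$

In particular, the set $S_0=\{y:a(\{y\})>B/k\}$ has size at most $s/4$. Hence $|S\setminus S_0|\ge t$.

### Stage 1: an adaptive partial embedding

We maintain a set $U\subseteq V(J)$ and an injection $\varphi:U\to S\setminus S_0$ whose image contains no forbidden set. Initially $U=\emptyset$. For an edge $e$ of $J$, put

$$w(e)=a(\varphi(e\cap U)).$$

The *load* of a vertex $v\notin U$ is $\sum_{e\ni v}w(e)$. Also put

$$Q=\sum_{T\subseteq\varphi(U),\ |T|=j-1}a(T).$$

Stop if $Q>1$, if $|U|=z$, or if every load is at most $\theta$. Otherwise, take the first vertex $v\notin U$, in some fixed order, whose load exceeds $\theta$. Choose $y$ uniformly among the unused vertices of $S\setminus S_0$ for which $\varphi(U)\cup\{y\}$ contains no forbidden set. Add $v$ to $U$ and set $\varphi(v)=y$.

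At most $hQ\le h$ vertices would complete a forbidden set, so there are at least $t-z-h\ge h$ choices for $y$. By (8), for every set $T$ of previously chosen images with $|T|<j$,

$$\mathbb E\big[a(T\cup\{y\})\mid\text{the past}\big]\le a(T).\tag{9}$$

We now prove three estimates about the final state.

**(i) $\Pr[Q>1]\le1/4$.** Let $y_1,y_2,\dots$ be the successive images. For indices $i_1<\dots<i_{j-1}\le z$, consider $a(\{y_{i_1},\dots,y_{i_{j-1}}\})$, interpreted as zero if step $i_{j-1}$ is not performed. By $j-1$ applications of (9), its expectation is at most $a(\emptyset)$. Hence

$$\mathbb EQ\le z^{j-1}B/k\le1/4,$$

and Markov's inequality applies.

**(ii) $\Pr[|U|=z]\le1/4$.** Let $L$ be the sum, over all steps, of the load of the selected vertex at the moment of its selection. For an edge $e$, let $w_i(e)$ be the value of $w(e)$ just after $i$ of its vertices have been embedded, or zero if this never happens.

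Since no image lies in $S_0$,

$$w_1(e)\le\frac Bk\,\mathbf 1[e\cap U\ne\emptyset],$$

where $U$ denotes the final set. Whether a step embeds the $(i+1)$-st vertex of $e$ is determined before its image is drawn. Therefore (9) gives $\mathbb Ew_{i+1}(e)\le\mathbb Ew_i(e)$ for $1\le i<j$.

The contribution of $e$ to $L$ is at most

$$a(\emptyset)\,\mathbf 1[e\cap U\ne\emptyset]+w_1(e)+\dots+w_{j-1}(e).$$

Since $|U|\le z\le k^{1/(j-1)}$ in every outcome, $(*)$ and (7) yield

$$\mathbb EL\le\frac{jB}k\,\mathbb E\,\#\{e:e\cap U\ne\emptyset\}\le rBc\,k^{1/(j-1)}\le8rB^2cz\le\frac{\theta z}4.$$

If $|U|=z$, then $L>\theta z$. Markov's inequality proves (ii).

**(iii) $\Pr[\sum_ew(e)>16cBs]\le1/4$.** By (9), no step increases the expectation of any $w(e)$. So

$$\mathbb E\sum_ew(e)\le e(J)\,a(\emptyset)\le4cBs,$$

and Markov's inequality applies again.

Fix an outcome in which none of these three events occurs. The process must then have stopped because all loads were small. Thus

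$$\sum_{e\ni v}w(e)\le\theta\quad\text{for all }v\notin U,\qquad\sum_ew(e)\le16cBs.\tag{10}$$

### Stage 2: completing the embedding

A *bad pattern* is a pair $(e,\psi)$, where $e$ is an edge of $J$ not contained in $U$, and $\psi:e\setminus U\to S\setminus\varphi(U)$ is an injection for which $\varphi(e\cap U)\cup\psi(e\setminus U)$ is forbidden. Give this pattern the *mass* $h^{-|e\setminus U|}$.

By the definition of $a$, the patterns belonging to $e$ have total mass at most $w(e)$. By (10), the patterns whose domain contains a given vertex have total mass at most $\theta$.

Let $S_1$ be the set of $y\in S$ such that the patterns whose image contains $y$ have total mass greater than $\theta$. By (10) and (7),

$$|S_1|\le\frac r\theta\cdot16cBs\le\frac s2.$$

Hence $|S_0\cup S_1|\le3s/4$, and so $|S_0\cup S_1|\le s-1$. It follows that

$$S'=S\setminus(S_0\cup S_1\cup\varphi(U))$$

has at least $t-|U|\ge k/2$ elements.

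Take a uniformly random injection $\sigma:V(J)\setminus U\to S'$, and consider the bad patterns with image in $S'$. Since $|S'|-r\ge h$, the probability that $\sigma$ extends such a pattern is at most its mass. A pattern has at most $r$ domain points and at most $r$ image points. So the patterns overlapping it have total probability at most $2r\theta=1/4$.

By Lemma 8, some $\sigma$ extends no bad pattern. Edges inside $U$ are not mapped to forbidden sets, by the construction of $\varphi$. Thus $\varphi\cup\sigma$ is the required injection. This proves Theorem 4, and with it Theorem 1. ∎

## 5. Sharpness

The first proposition shows that $(*)$, and the bounds in Corollary 2(a)–(c), are optimal up to a factor depending only on $r$. It uses standard Turán-type constructions.

**Proposition 9.** *Fix $r\ge3$ and $2\le j\le r$. For every large $k$ there is a $j$-graph with $O_r(k^{j/(j-1)})$ edges and maximum degree $O_r(k)$ whose enlargement $F$ has $k+1$ vertices and is not $\lambda$-perfect.*

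*Proof.* Suppose first that $j\ge3$. Put $q=\lceil(2^rk)^{1/(j-1)}\rceil$. Take the complete $j$-graph on $(j-1)q+1$ vertices, and add isolated vertices until its enlargement has $k+1$ vertices. This $j$-graph satisfies the stated edge and degree bounds.

Let $G$ have $q$ classes of equal size, its edges being the $r$-sets with at most $j-1$ vertices in each class. Among any $(j-1)q+1$ vertices, some $j$ lie in one class, and these lie in no common edge. So $G$ is $F$-free. As the classes grow, the uniform distribution gives

$$P(G,x)\ge1-\binom rj q^{1-j}-o(1)\ge1-\frac1k-o(1),$$

whereas $p(k)\le1-2/k$.

For $j=2$, take a complete graph. Then $F$ covers all pairs, and each edge of $F$ shares $r-1\ge2$ vertices with another edge. Start from the uniformly weighted complete $r$-graph on $k$ vertices. Split one vertex into $r$ copies of weight $1/(rk)$, and add the set of these copies as a new edge. The result has $P>p(k)$.

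The new edge meets every other edge in at most one vertex, so no copy of $F$ uses it. The remaining edges form a $k$-partite $r$-graph, which is $F$-free. ∎

The next proposition concerns the dependence on $r$.

**Proposition 10.** *Suppose $r\ge5$ and $3r^2\le k\le\exp(r/50)$. Then no $r$-graph $F$ on $k+1$ vertices with $\lfloor(k+1)/r\rfloor$ pairwise disjoint edges is $\lambda$-perfect.*

*Proof.* Let $K$ and $Z$ be disjoint sets with $|K|=\lfloor k/3\rfloor\ge0.32k$ and $|Z|\to\infty$. Let $G$ consist of the $r$-subsets of $K\cup Z$ with at least $0.4r$ vertices in $K$. A matching in $G$ has at most $5k/(6r)\le k/r-1$ edges, so $G$ is $F$-free.

Spread weight $1/2$ uniformly over each of $K$ and $Z$, and write $b=\binom r2\ge10$. A union bound for repeated samples and Hoeffding's inequality give

$$1-P(G,x)\le\frac b{4|K|}+\exp(-r/50)+o(1)\le0.89\,\frac bk+o(1).$$

On the other hand, $b/k\le1/6$, so

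$$1-p(k)\ge1-\exp(-b/k)\ge\frac{11}{12}\cdot\frac bk.$$

Thus $P(G,x)>p(k)$ when $Z$ is large. ∎

Applied to a matching, Proposition 10 shows that Theorem 1 is false for large $r$ if $c=10^{-8r}$ is replaced by $c=\exp(-r/60)$. Applied to a tight path, and combined with Corollary 2(d), it shows that the number of vertices beyond which every tight $r$-tree is $\lambda$-perfect is $\exp(\Theta(r))$.

Finally, the hypergraphs in Corollary 2(a) can have nearly as many edges as any $\lambda$-perfect hypergraph, up to a factor $O_r(\log k)$.

**Proposition 11.** *For fixed $r\ge3$ and large $k$, every $\lambda$-perfect $r$-graph $F$ on $k+1$ vertices has fewer than $3k^2\ln k$ edges.*

*Proof.* We use the first moment method [1]. Suppose $e(F)\ge3k^2\ln k$. Delete each edge of the complete $r$-graph on $2k$ vertices independently with probability $1/(2k)$. The expected number of copies of $F$ is at most $(2k)^{k+1}k^{-3k/2}=o(1)$. The deficiency is at most $1/k$ with probability at least $1/2$.

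So some outcome $G$ is $F$-free and, under the uniform distribution, satisfies

$$P(G,x)\ge p(2k)(1-1/k)\ge1-\frac{b/2+1}k.$$

Since $b\ge3$, this exceeds $p(k)=1-b/k+O_r(k^{-2})$ for large $k$. ∎

## References

1. N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. A. Brandt, D. Irwin and T. Jiang, Stability and Turán numbers of a class of hypergraphs via Lagrangians, *Combin. Probab. Comput.* 26 (2017), 367–405.
3. P. Erdős and J. Spencer, Lopsided Lovász local lemma and Latin transversals, *Discrete Appl. Math.* 30 (1991), 151–154.
4. D. Hefetz and P. Keevash, A hypergraph Turán theorem via Lagrangians of intersecting families, *J. Combin. Theory Ser. A* 120 (2013), 2020–2038.
5. T. Jiang, Y. Peng and B. Wu, Turán numbers of extensions of some sparse hypergraphs via Lagrangians, arXiv:1609.08983.
6. P. Keevash, Hypergraph Turán problems, in *Surveys in Combinatorics 2011*, Cambridge Univ. Press, 83–140.
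7. L. Lu and L. Székely, Using Lovász local lemma in the space of random injections, *Electron. J. Combin.* 14 (2007), R63.
8. D. Mubayi, A hypergraph extension of Turán's theorem, *J. Combin. Theory Ser. B* 96 (2006), 122–134.
9. D. Mubayi and J. Verstraëte, Kalai's conjecture for tight trees, arXiv:2609.08012. The proof is credited there to GPT-6 Astra.
10. S. Norin and L. Yepremyan, Turán numbers of extensions, *J. Combin. Theory Ser. A* 155 (2018), 476–492. Numbering follows the arXiv version of October 2015.
11. O. Pikhurko, Exact computation of the hypergraph Turán function for expanded complete 2-graphs, *J. Combin. Theory Ser. B* 103 (2013), 220–225.
12. O. Riordan and A. Scott, A short proof of the Erdős–Sós conjecture, arXiv:2609.15893.
13. A. F. Sidorenko, Asymptotic solution for a new class of forbidden $r$-graphs, *Combinatorica* 9 (1989), 207–215.
14. B. Wu, An irrational Turán density via hypergraph Lagrangian densities, *Electron. J. Combin.* 29 (2022), P3.62.
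15. B. Wu and Y. Peng, Lagrangian densities of short 3-uniform linear paths and Turán numbers of their extensions, arXiv:1902.07134.
16. Z. Yan and Y. Peng, Lagrangian densities of some 3-uniform hypergraphs, arXiv:2209.13250.
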